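\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ort}{\mathrm{Ort}}
\newcommand{\TT}{\mathcal{T}(\Omega)}
\newcommand{\ST}{\mathcal{S}(\Omega)}
\newcommand{\HH}{\mathscr{H}_{3,3}}
\renewcommand{\emptyset}{\varnothing}

\begin{document}

\begin{frontmatter}

\title{Counting Orienting Transversals of Binary Tight 3-Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Binary tight 3-matroids are the multimatroid form of isotropic systems. Brijder established a list of evaluations of their transition polynomials, extending results of Bouchet and Jaeger, and characterized them by a single excluded minor.

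We give short proofs of both theorems, starting from the definitions. The evaluations come from one double count, which sorts the orienting transversals by their intersection with a fixed transversal. In particular, Bouchet's theorem on the restricted Tutte-Martin polynomial at $3$ is read off from a sum of powers of two that has a unique smallest term. The excluded-minor theorem is obtained by comparing the fundamental circuits of neighboring bases, without using the excluded minors for binary delta-matroids.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Bouchet's isotropic systems \cite{B87} capture what the circuit partitions of a 4-regular graph have in common with a dual pair of binary matroids. They later became a special case of his multimatroids \cite{B97}, and Brijder and Traldi \cite{BT} identified this special case as the class of binary tight $3$-matroids.

The transition polynomial of such a $3$-matroid specializes to the Tutte-Martin polynomials of isotropic systems, to the interlace polynomials of graphs, and to the diagonal of the Tutte polynomial of a binary matroid, see \cite{BH,Bri}. One of its evaluations originates in a conjecture of Las Vergnas \cite{LV88}, that $T(M;3,3)/T(M;-1,-1)$ is an odd integer for every binary matroid $M$. Jaeger \cite{J89} proved the conjecture, Bouchet \cite{B91} proved it for isotropic systems, and Aigner and van der Holst \cite{AH} treated the interlace polynomial of a simple graph. Brijder \cite[Theorem~7.2]{Bri} shortened Bouchet's proof and made the result one of eight evaluations, all expressed by means of orienting transversals.

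In this paper we give a simpler proof of all eight evaluations (cf.\ Theorem~\ref{thm:evals}). The proof in \cite{Bri} has three stages. It shows that every basis is avoided by an orienting transversal. It then counts, by induction on the nullity, the orienting transversals that avoid an arbitrary transversal $T$. Lastly, it obtains the odd factor by examining the terms of an alternating sum over minors. We replace the three stages by one double count of the orienting transversals $Y$ with a prescribed intersection $Y\cap T$ (cf.\ Theorem~\ref{thm:count}). The empty intersection gives the required number, and the nonempty intersections give the odd factor.

The setting of this count is not new. The bilinear form and the parity criterion for orienting transversals go back to Bouchet \cite{B87,B91}, and the passage from a binary tight $3$-matroid to an isotropic system is from \cite{BT}. We include short proofs of these facts, so that only elementary matroid theory and linear algebra are assumed. Summing a character over a self-dual space is a standard technique in coding theory; Rains's treatment of shadows of additive codes \cite{Rains} is a close relative of its use here.

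Finally, in Section~\ref{sec:minor} we reprove Brijder's excluded-minor characterization of binary tight $3$-matroids \cite[Theorems~8.9 and~8.10]{Bri}. The original proof starts from the five excluded minors of Bouchet and Duchamp for binary delta-matroids \cite{BD} and determines which of them have tight extensions. Ours is direct, and the excluded minor appears in it as the Latin square of order three. The evaluations do not depend on that section.

\section{Multimatroids}\label{sec:mm}

Our terminology is that of \cite{B97,B98,B01,Bri}; for matroids we refer to \cite{Oxley}. Let $\Omega$ be a partition of a finite set $U$ into \emph{skew classes}. Two distinct elements of one skew class form a \emph{skew pair}. A subset of $U$ without skew pairs is a \emph{subtransversal}. It is a \emph{transversal} if it meets every skew class, and a \emph{near-transversal} if it misses exactly one. We write $\ST$ and $\TT$ for the sets of subtransversals and transversals, and we call $\ell=|\Omega|$ the \emph{order}.

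\begin{definition}
A \emph{multimatroid} $Z$ over $(U,\Omega)$ is given by a family of subtransversals, called \emph{circuits}, such that
\begin{enumerate}
\item the circuits inside any $S\in\ST$ are the circuits of a matroid $Z[S]$ on $S$, and
\item no union of two circuits contains exactly one skew pair.
\end{enumerate}
It is a \emph{$3$-matroid} if all skew classes have three elements.
\end{definition}

The rank and nullity of $Z[S]$ are denoted by $r_Z(S)$ and $n_Z(S)$, and $S$ is \emph{independent} if $n_Z(S)=0$. Let $u$ belong to a skew class $\omega$ that $S$ misses. We say that $S$ \emph{spans} $u$ if $S\cup\{u\}$ contains a circuit through $u$, that is, if $n_Z(S\cup\{u\})=n_Z(S)+1$. By the second axiom, $S$ spans at most one element of $\omega$. We call $Z$ \emph{tight} if every near-transversal spans an element of the class it misses.

A \emph{basis} of a $3$-matroid is an independent transversal. An independent set can be extended to a basis one class at a time, and at each step at least two of the three elements are available. Hence the bases determine the $3$-matroid, and every transversal is disjoint from some basis.

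We call $Z$ \emph{binary} if it is \emph{sheltered} by a binary matroid $M$ on $U$, which means that $M$ restricts to $Z[T]$ on every $T\in\TT$.

For a transversal $Y$ of a $3$-matroid $Z$, the multimatroid $Z-Y$ is obtained by discarding the elements of $Y$ and the circuits that meet $Y$. For $X\in\ST$, the \emph{minor} $Z|X$ has as skew classes those that miss $X$, and its matroid on a subtransversal $S$ is $Z[S\cup X]/X$. Thus
\begin{equation}\label{eq:minor}
n_{Z|X}(S)=n_Z(S\cup X)-n_Z(X),
\end{equation}
and each circuit of $Z|X$ is $C\setminus X$ for a circuit $C$ of $Z$ with $C\cup X\in\ST$. It follows that a minor of a tight $3$-matroid is a tight $3$-matroid. A minor $Z|X$ of a binary $Z$ is binary, as one sees by contracting $X$ in the sheltering matroid and deleting the other elements of the classes that meet $X$.

The following identity combines two observations from \cite{BH}.

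\begin{lemma}\label{lem:minus2}
Let $Z$ be a tight $3$-matroid and let $T,D\in\TT$. Then
\[
(-2)^{n_Z(T)}=(-1)^{|T\cap D|}\sum_{T'}(-2)^{n_Z(T')},
\]
where $T'$ ranges over the transversals that contain $T\setminus D$ and are disjoint from $D$.
\end{lemma}
\begin{proof}
If $S$ is a near-transversal missing $\omega$, then $\sum_{u\in\omega}(-2)^{n_Z(S\cup\{u\})}=(-2+1+1)(-2)^{n_Z(S)}=0$. Use this to replace each element of $T\cap D$ in turn by the other two elements of its class.
\end{proof}

\section{Binary tight 3-matroids and orthogonality}\label{sec:orth}

From now on all skew classes of $\Omega$ have three elements. For a skew class $\{u,v,w\}$, regard $\emptyset,\{u\},\{v\},\{w\}$ as a two-dimensional space over $GF(2)$, with zero $\emptyset$ and $\{u\}+\{v\}=\{w\}$. Adding class by class makes $V=\ST$ a vector space of dimension $2\ell$. For $S\in V$, the power set $2^S$ is a subspace of dimension $|S|$, on which $+$ is symmetric difference.

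Let $\langle C,C'\rangle\in GF(2)$ be the parity of the number of skew pairs in $C\cup C'$. The contribution of each skew class is a $2\times2$ determinant, so this is a nondegenerate alternating bilinear form. A subspace $L$ is \emph{Lagrangian} if $L=L^\perp$, or equivalently if $\dim L=\ell$ and the form vanishes on $L$. Lagrangian subspaces are the isotropic systems of \cite{B87}, and they give rise to $3$-matroids as follows, cf.\ \cite{B97}.

\begin{lemma}\label{lem:ZL}
Let $L$ be Lagrangian. The minimal nonempty members of $L$ are the circuits of a binary tight $3$-matroid $\mathcal Z_L$, in which every $S\in\ST$ has nullity $\dim(L\cap2^S)$.
\end{lemma}
\begin{proof}
Represent each $u\in U$ by the vector $\{u\}+L$ of $V/L$. The vectors of a subtransversal $C$ sum to zero exactly when $C\in L$. So this binary matroid has the stated circuits and nullities on subtransversals. The second axiom holds because the form vanishes on $L$.

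Let $S$ be a near-transversal missing $\omega$, and let $P=2^S$. Then $P^\perp=\{C\in V\mid C\setminus\omega\subseteq S\}$. Since $\dim L+\dim P=2\ell-1$,
\[
\dim(L\cap P^\perp)=2\ell-\dim(L+P)=\dim(L\cap P)+1.
\]
Hence some $C\in L$ satisfies $u\in C\subseteq S\cup\{u\}$ with $u\in\omega$, and $S$ spans $u$.
\end{proof}

Now let $B$ be a basis of an arbitrary tight $3$-matroid, and let $\omega\in\Omega$. The three elements of $\omega$ play different roles. One lies in $B$. A second, $c_\omega$, is spanned by $B\setminus\omega$. The unique circuit in $(B\setminus\omega)\cup\{c_\omega\}$ contains $c_\omega$, and is called the \emph{fundamental circuit} $C(B,\omega)$. The third, $d_\omega$, gives another basis $(B\setminus\omega)\cup\{d_\omega\}$, which we say is obtained by \emph{switching} $B$ at $\omega$. Let $L_B$ be the subspace of $V$ generated by the $\ell$ fundamental circuits of $B$.

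\begin{lemma}\label{lem:LB}
Let $B$ be a basis of a tight $3$-matroid. Then $L_B$ is Lagrangian and $V=2^B\oplus L_B$.
\end{lemma}
\begin{proof}
Modulo $2^B$ we have $C(B,\omega)\equiv\{c_\omega\}$, and these $\ell$ singletons form a linear basis of $V/2^B$. So $V=2^B\oplus L_B$ and $\dim L_B=\ell$. The union of $C(B,\alpha)$ and $C(B,\beta)$ can have skew pairs only in $\alpha$ and $\beta$. By the second axiom it has none or two, so the form vanishes on $L_B$.
\end{proof}

The next result is \cite[Theorem~21]{BT} in coordinate-free form. As in \cite{BT}, the point is that a tight $3$-matroid $Z$ is determined by $Z-D$ for any transversal $D$.

\begin{proposition}[\cite{BT}]\label{prop:binary}
Let $Z$ be a binary tight $3$-matroid and let $B$ be a basis of $Z$. Then $Z=\mathcal Z_{L_B}$.
\end{proposition}
\begin{proof}
Let $\rho\colon U\to W$ represent, in a vector space $W$ over $GF(2)$, a matroid that shelters $Z$. Put $D=\{d_\omega\mid\omega\in\Omega\}$. The singletons outside $D$ form a linear basis of $V$, so there is a linear map $\lambda\colon V\to W$ with $\lambda(S)=\sum_{u\in S}\rho(u)$ for all $S\in\ST$ disjoint from $D$. This map vanishes on the fundamental circuits of $B$ and is injective on $2^B$. By Lemma~\ref{lem:LB}, its kernel is $L_B$. Therefore $Z$ and $\mathcal Z_{L_B}$ assign the same nullity to each transversal disjoint from $D$. Both are tight, so by Lemma~\ref{lem:minus2} they assign the same nullity to every transversal. In particular, they have the same bases.
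\end{proof}

For a binary tight $3$-matroid $Z$, the space $L_B$ therefore contains all circuits of $Z$. It is thus their linear span, whatever the choice of $B$. We call it the \emph{cycle space} of $Z$.

\section{Orienting transversals}\label{sec:ort}

In this section $Z$ is a binary tight $3$-matroid with cycle space $L$. A transversal $Y$ is \emph{orienting} if $Z-Y$ is tight. In other words, no near-transversal disjoint from $Y$ spans an element of $Y$. The set of orienting transversals is denoted by $\ort(Z)$.

We first express the parity criterion of \cite[Theorem~6.5]{B91} and \cite[Theorem~6.9]{Bri} as a sum.

\begin{lemma}\label{lem:parity}
A transversal $Y$ is orienting if and only if $|C\cap Y|$ is even for all $C\in L$. Moreover,
\begin{equation}\label{eq:char}
\sum_{C\in L}(-1)^{|C\cap Y|}=
\begin{cases}2^\ell&\text{if }Y\in\ort(Z),\\0&\text{otherwise.}\end{cases}
\end{equation}
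\end{lemma}
\begin{proof}
For $C,C'\in V$ we have
\[
|C\cap Y|+|C'\cap Y|+|(C+C')\cap Y|\equiv\langle C,C'\rangle\pmod 2.
\]
Indeed, if $C\cup C'$ has a skew pair in $\omega$, then each element of $\omega$ occurs once among $C$, $C'$ and $C+C'$, and otherwise each occurs an even number of times. So $C\mapsto|C\cap Y|\bmod 2$ is linear on $L$.

If $Y$ is orienting, take a basis $B$ disjoint from $Y$. Its fundamental circuits are disjoint from $Y$ as well, and they generate $L$, so the linear map is zero. If $Y$ is not orienting, then some circuit meets $Y$ in exactly one element, so the map is nonzero and takes the values $0$ and $1$ equally often. Since $|L|=2^\ell$, the result follows.
\end{proof}

For $T\in\TT$ and $X\subseteq T$, let $N_T(X)$ be the number of $Y\in\ort(Z)$ with $Y\cap T=X$. The following count is the main step of the paper. Its first statement is known from \cite[Theorem~6.7]{B91} and \cite[Corollary~6.12]{Bri}.

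\begin{theorem}\label{thm:count}
Let $Z$ be a binary tight $3$-matroid and let $T\in\TT$. Then $N_T(\emptyset)=2^{n_Z(T)}$. For nonempty $X\subseteq T$, the number $2^{|X|}N_T(X)$ is either zero or a power of two larger than $2^{n_Z(T)}$.
\end{theorem}
\begin{proof}
Fix $X\subseteq T$ and let
\[
K=\{C\in L\mid C\cup(T\setminus X)\text{ contains no skew pair}\}.
\]
This is a subspace of $L$ that contains $L\cap2^T$.

We add up \eqref{eq:char} over the $2^{\ell-|X|}$ transversals $Y$ with $Y\cap T=X$. The right-hand side gives $2^\ell N_T(X)$. On the left, fix $C$. If $C\notin K$, then $C$ has an element outside $T$ in a class $\omega$ that meets $T\setminus X$. Exchanging the two choices for $Y$ in $\omega$ changes $|C\cap Y|$ by one, so the terms of $C$ cancel. If $C\in K$, then $C\cap Y=C\cap X$ for each of our $Y$. Hence
\begin{equation}\label{eq:count}
2^{|X|}N_T(X)=\sum_{C\in K}(-1)^{|C\cap X|}.
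\end{equation}
For $X=\emptyset$ we have $K=L\cap2^T$, and the sum is $2^{n_Z(T)}$.

Assume now that $X\neq\emptyset$ and that some $Y\in\ort(Z)$ has $Y\cap T=X$. Then $|C\cap X|=|C\cap Y|$ is even for all $C\in K$, so the sum in \eqref{eq:count} is $|K|$. It remains to find a member of $K$ outside $2^T$. Let $\omega$ be a class that meets $X$, and extend $T\setminus X$ to a near-transversal $S$ disjoint from $Y\cup\omega$. Since $Y$ is orienting, $S$ spans an element $u$ of $\omega\setminus Y=\omega\setminus T$. A circuit through $u$ in $S\cup\{u\}$ belongs to $K$ and is not contained in $T$.
\end{proof}

\section{Polynomial evaluations}\label{sec:evals}

Let $x\colon U\to R$ take values in a commutative ring, and put $\pi_T(x)=\prod_{u\in T}x(u)$. The \emph{transition polynomial} of a multimatroid $Z$ is
\[
Q(Z;x,y)=\sum_{T\in\TT}\pi_T(x)\,y^{n_Z(T)}.
\]
We write $Q_1(Z;y)$ when all weights $x(u)$ are $1$. For $Z-Y$, the sum runs over the transversals of $Z$ that are disjoint from $Y$.

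\subsection{Decomposition relation}

The first statement of Theorem~\ref{thm:count} yields the following relation, exactly as in \cite{B91,Bri}.

\begin{theorem}[Theorem~7.1 of \cite{Bri}]\label{thm:decomp}
For every binary tight $3$-matroid $Z$ and every $x\colon U\to R$,
\[
Q(Z;x,2y)=\sum_{Y\in\ort(Z)}Q(Z-Y;x,y).
\]
\end{theorem}
\begin{proof}
The term $\pi_T(x)y^{n_Z(T)}$ occurs $N_T(\emptyset)=2^{n_Z(T)}$ times on the right.
\end{proof}

\subsection{Evaluations}

\begin{theorem}[Theorem~7.2 of \cite{Bri}]\label{thm:evals}
The following statements hold for every binary tight $3$-matroid $Z$, every $T\in\TT$, and every $x\colon U\to R$.
\begin{enumerate}
\item\label{e1} For every positive integer $j$,
\[
Q(Z;x,2^j)=\sum_{Y_1,\ldots,Y_j\in\ort(Z)}\ \prod_{\omega\in\Omega}\ \sum_{v\in\omega\setminus(Y_1\cup\cdots\cup Y_j)}x(v).
\]
\item\label{e2} $Q(Z;x,2)=\sum_{Y\in\ort(Z)}\prod_{\omega\in\Omega}\sum_{v\in\omega\setminus Y}x(v)$.
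\item\label{e3} $Q_1(Z;2)=|\ort(Z)|\cdot2^{|\Omega|}$.
\item\label{e4} $Q_1(Z-T;2)=\sum_{Y\in\ort(Z)}2^{|Y\cap T|}$.
\item\label{e5} $Q_1(Z-T;2)=\sum_{F\subseteq T}(-1)^{|F|}\,|\ort(Z|F)|\,2^{|T|-r_Z(F)}$.
\item\label{e6} $Q_1(Z-T;2)=k\,2^{n_Z(T)}=k\,|Q_1(Z-T;-2)|$ for an odd integer $k$, namely
\[
k=\sum_{F\subseteq T}(-1)^{|F|}\,|\ort(Z|F)|\,2^{r_{Z|F}(T\setminus F)}.
\]
\item\label{e7} $Q_1(Z;4)=\sum_{Y_1,Y_2\in\ort(Z)}2^{|Y_1\cap Y_2|}$.
\item\label{e8} $Q_1(Z;-4)=(-1)^{|\Omega|}\sum_{Y\in\ort(Z)}(-2)^{n_Z(Y)}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Statement~\ref{e1}. By Theorem~\ref{thm:count}, a transversal $T'$ is disjoint from $Y_1\cup\cdots\cup Y_j$ for exactly $(2^j)^{n_Z(T')}$ tuples of orienting transversals. This is therefore the number of times that $\pi_{T'}(x)$ occurs when the products are expanded.

Statements~\ref{e2}, \ref{e3}, \ref{e4} and~\ref{e7} are special cases. Take $j=1$ for Statement~\ref{e2}, and then $x=1$ for Statement~\ref{e3}. For Statement~\ref{e4}, take $j=1$ and let $x$ be $0$ on $T$ and $1$ elsewhere. For Statement~\ref{e7}, take $j=2$ and $x=1$.

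Statement~\ref{e5}. For $F\subseteq T$, equation \eqref{eq:minor} and Statement~\ref{e3} for $Z|F$ give
\[
\sum_{F\subseteq T'\in\TT}2^{n_Z(T')}=2^{n_Z(F)}\,Q_1(Z|F;2)=|\ort(Z|F)|\,2^{|T|-r_Z(F)}.
\]
Now apply inclusion-exclusion.

Statement~\ref{e6}. By Statement~\ref{e4} and Theorem~\ref{thm:count},
\[
Q_1(Z-T;2)=\sum_{X\subseteq T}2^{|X|}N_T(X)\equiv2^{n_Z(T)}\pmod{2^{n_Z(T)+1}}.
\]
So $k=Q_1(Z-T;2)/2^{n_Z(T)}$ is an odd integer. The formula for $k$ is Statement~\ref{e5} divided by $2^{n_Z(T)}$, because $|T|-n_Z(T)-r_Z(F)=r_{Z|F}(T\setminus F)$. The second equality holds because Lemma~\ref{lem:minus2} with $D=T$ reads
\begin{equation}\label{eq:minus2}
Q_1(Z-T;-2)=(-1)^{|\Omega|}(-2)^{n_Z(T)}.
\end{equation}

Statement~\ref{e8}. Take $x=1$ and $y=-2$ in Theorem~\ref{thm:decomp}, and apply \eqref{eq:minus2} to each $Z-Y$.
\end{proof}

Statements~\ref{e3} and~\ref{e6} are the multimatroid versions of Corollaries~6.9 and~4.2 of \cite{B91}. Statements~\ref{e2} and~\ref{e4} extend results of Jaeger \cite{J90} on 4-regular graphs, and Statement~\ref{e8} has its origin in \cite{LV83}. The translations to the Tutte polynomial and the interlace polynomials can be found in \cite[Subsections~7.3 and~7.4]{Bri}.

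\section{The excluded minor for binary tight 3-matroids}\label{sec:minor}

For a $3$-matroid of order three, we label the elements of each skew class by $0,1,2$ and write subtransversals as words of length three, with $*$ for a missing class. Let $\HH$ have as circuits the nine words $abc$ with $a+b+c\equiv0\pmod3$. These are $000$, $111$, $222$ and the six permutations of $012$. Every near-transversal lies in exactly one of them, so $\HH$ is a tight $3$-matroid. Isomorphisms are bijections that preserve skew classes and circuits.

\begin{lemma}\label{lem:H}
A tight $3$-matroid of order three with two disjoint circuits of size three is isomorphic to $\HH$.
\end{lemma}
\begin{proof}
Label the elements so that the two circuits are $000$ and $111$. A circuit of size at most two is contained in neither of them. It thus forms at least one skew pair, and hence two, with each. So it consists of two $2$'s.

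By tightness, $01z$ contains a circuit for some $z$, and by the above this circuit is all of $01z$. Two circuits that are transversals cannot differ in exactly one position, so $z=2$. By symmetry, all permutations of $012$ are circuits. Now $22*$ forms exactly one skew pair with $201$ and is not a circuit. By symmetry again, all circuits are transversals. Therefore some $22z$ is a circuit, and comparison with $210$ and $201$ gives $z=2$. We have found the nine circuits of $\HH$. Any other transversal differs from one of them in exactly one position, so there are no more.
\end{proof}

In \cite{Bri}, $\HH$ is defined by a matrix over $GF(4)$. That tight $3$-matroid has order three and two disjoint circuits of size three, so the two definitions agree up to isomorphism.

\begin{lemma}\label{lem:switch}
Let $Z$ be a tight $3$-matroid with no minor isomorphic to $\HH$. If $B'$ is obtained by switching a basis $B$ at $\omega$, then $L_{B'}=L_B$.
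\end{lemma}
\begin{proof}
Both spaces are Lagrangian, so it suffices to show that $\langle C,C'\rangle=0$ for all $C=C(B,\alpha)$ and $C'=C(B',\beta)$. Skew pairs of $C\cup C'$ can occur only in $\alpha$, $\beta$ and $\omega$. If their number is odd, then by the second axiom these three classes are distinct and each contains a skew pair.

In that case put $X=B\setminus(\alpha\cup\beta\cup\omega)$, which is also a subset of $B'$. The transversal $C\cup X$ has $C$ as its only circuit, so $C\setminus X$ is a circuit of $Z|X$. The same holds for $C'\setminus X$. These two circuits are disjoint and of size three, so $Z|X$ is isomorphic to $\HH$ by Lemma~\ref{lem:H}. This is a contradiction.
\end{proof}

The next lemma shows that switches suffice to bring a basis as close as possible to a given subtransversal. It is an analogue of Kotzig's theorem \cite{Kotzig} on transformations of Euler tours in 4-regular graphs. The two consecutive switches in its proof correspond to the familiar simulation of a pivot by local complementations.

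\begin{lemma}\label{lem:greedy}
Let $Z$ be a tight $3$-matroid, let $\mathcal F$ be a nonempty family of bases closed under switching, and let $S\in\ST$. If $B\in\mathcal F$ maximizes $|B\cap S|$, then every $u\in S\setminus B$ satisfies $u\in C(B,\omega)\subseteq S$, where $\omega$ is the class of $u$.
\end{lemma}
\begin{proof}
Let $C=C(B,\omega)$. We have $u\in C$, since otherwise switching at $\omega$ would bring in $u$ and increase $|B\cap S|$.

Suppose that $C$ has an element $b\notin S$. Then $b\in B$, and its class $\alpha$ differs from $\omega$. Switching $B$ at $\alpha$ loses no element of $S$, so the resulting basis $B'$ is also a maximizer. As before, $u$ lies in $C'=C(B',\omega)$. The only class in which $C\cup C'$ could have a skew pair is $\alpha$, so it has none. Since $b\in C\setminus C'$, this means that $C'$ misses $\alpha$. But then $C$ and $C'$ are distinct circuits in $(B\setminus\omega)\cup\{u\}$, which has only one.
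\end{proof}

\begin{theorem}[Theorems~8.9 and~8.10 of \cite{Bri}]\label{thm:minor}
For a tight $3$-matroid $Z$, the following are equivalent.
\begin{enumerate}
\item\label{m1} $Z$ is binary.
\item\label{m2} Every union of two circuits of $Z$ has an even number of skew pairs.
\item\label{m3} No union of two circuits of $Z$ has exactly three skew pairs.
\item\label{m4} $Z$ has no minor isomorphic to $\HH$.
\end{enumerate}
\end{theorem}
\begin{proof}
Statement~\ref{m1} implies Statement~\ref{m2} by Proposition~\ref{prop:binary}, and Statement~\ref{m2} implies Statement~\ref{m3}. If $Z|X$ is isomorphic to $\HH$, then $000$ and $111$ become circuits of $Z$ after adding suitable elements of $X$, and their union has exactly three skew pairs. So Statement~\ref{m3} implies Statement~\ref{m4}.

Assume Statement~\ref{m4}. Fix a basis $B_0$ and put $L=L_{B_0}$. By Lemma~\ref{lem:switch}, the family $\mathcal F$ of bases $B$ with $L_B=L$ is closed under switching. Given $S\in\ST$, choose $B\in\mathcal F$ as in Lemma~\ref{lem:greedy}. The independent set $S\cap B$ spans every element of $S\setminus B$, so $n_Z(S)=|S\setminus B|$. The space $L\cap2^S$ contains $|S\setminus B|$ linearly independent fundamental circuits of $B$, and it meets $2^{S\cap B}$ trivially by Lemma~\ref{lem:LB}. Its dimension is therefore $|S\setminus B|$ as well. Hence $Z=\mathcal Z_L$, which is binary by Lemma~\ref{lem:ZL}.
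\end{proof}

Statement~\ref{m3} is the counterpart of Seymour's characterization \cite{Seymour} of binary matroids as those in which no circuit meets a cocircuit in exactly three elements.

\end{document}
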